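\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}
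\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title{Graded characters for rational Cherednik algebras of $\Sigma_n$\\ in the modular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the irreducible lowest-weight representations of the rational Cherednik algebra of the symmetric group $\Sigma_n$ at $\hbar=0$ in characteristic $p$, for arbitrary $n$, $p$ and lowest weight. We prove that for each $w$ there is a single matrix of Laurent polynomials in $p$ variables whose specializations determine the graded characters of all irreducible representations in all blocks of $p$-weight $w$, for all $n$. The leading terms of these specializations are the decomposition matrices of the blocks of weight $w$ of the symmetric groups. We also give a closed character formula for $p-1$ irreducible representations in every block of positive weight. This completes the calculation for all blocks of weight at most $1$, and in particular for $n<2p$.
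\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the irreducible representations of the rational Cherednik algebra of the symmetric group $\Sigma_n$ over a field of characteristic $p$, where $p$ is allowed to divide $n!$. We take $\hbar=0$, $c\neq 0$, and the $n$-dimensional reflection representation, as in the work of Devadas and Sam \cite{DS}.

Each irreducible representation $\tau$ of $\Sigma_n$ is the lowest weight of a Verma module $M(\tau)$, whose irreducible graded quotient $L(\tau)$ is finite-dimensional. The basic problem is to find the graded character $\ch L(\tau)$. In characteristic $0$, and also when $p>n$, the answer for the Specht module $S^\nu$ is $H_\nu(t)\ch M(S^\nu)$, where $H_\nu(t)$ is the hook polynomial. For $p\le n$, the published results that we know of are limited to one-dimensional $\tau$ or to $n\le 3$.

Our main result applies to every $\tau$. A block of $\Sigma_n$ is specified by a $p$-core $\kappa$ and a weight $w$, where $n=|\kappa|+pw$. For each $w$ we define a matrix $d$ of Laurent polynomials in $t_0,\dots,t_{p-1}$ with nonnegative coefficients. Its rows and columns are indexed by the ordinary and modular irreducible representations in the principal block of $\Sigma_{pw}$. Theorem~\ref{thm:main} says that for every core $\kappa$, and every partition $\nu$ in the block $(\kappa,w)$,
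\begin{align}\label{eqn:intro}
H_\nu(t)\ch M(S^\nu)=\sum_\tau t^{\,n(\nu)-m_\tau}\,\xi_\kappa(d_{\nu^\circ,\tau^\circ})\,\ch L(\tau).
\end{align}
Here $\nu^\circ$ has empty core and the same $p$-quotient as $\nu$, the map $\tau\mapsto\tau^\circ$ is a bijection, and $\xi_\kappa$ is an explicit substitution of powers of $t$ for the $t_j$. The integers $m_\tau$ can be read off from $d$, and the equations \eqref{eqn:intro} determine every $\ch L(\tau)$. So one finite calculation, for $\Sigma_{pw}$, settles all of the infinitely many blocks of weight $w$.

Setting $t=0$ gives a consequence for the symmetric groups themselves. Their blocks of weight $w$ have different decomposition matrices in general, but all of these matrices are leading terms of the one matrix $d$ (Corollary~\ref{cor:symmetric}). We do not compute the whole of $d$ for $w\ge2$; doing so for all $w$ would solve the decomposition problem for symmetric groups. We do obtain a closed character formula for $p-1$ irreducible representations in every block of positive weight (Theorem~\ref{thm:formula}). In weight $1$ these are all of the irreducible representations, $d$ is a Vandermonde matrix, and the dimensions are given by Eulerian numbers.

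The proof has two parts. The automorphism $x_i\mapsto x_i-y_i^{p-1}$ leaves $|\kappa|$ of the eigenvalues of the $x_i$ at $0$ and moves the other $pw$ to $1$. Parabolic restriction then splits off the core. This gives a Morita equivalence, but it destroys the grading. To recover the grading, we show that it agrees to first order with a cocharacter of a $p$-dimensional torus acting on the principal block. A Sylow argument then makes the agreement exact.

Here is the earlier work closest to ours. The hook formula is due to Gordon \cite{gordon}, and the general theory in characteristic $p$ to Balagovi\'c and Chen \cite{BC}. For trivial $\tau$, Devadas and Sam \cite{DS} observed the role of $n$ modulo $p$, and a Hilbert series was conjectured by Etingof and Rains (see \cite{CK}). Devadas and Sun \cite{DSun} treated $p\mid n$, and Cai and Kalinov \cite{CK} treated $p\mid n-1$. Balagovi\'c and Barnes \cite{BB} studied all $\tau$ for $\Sigma_3$. The comparison of blocks of equal weight is modeled on the theorems of Scopes \cite{scopes} and Chuang--Rouquier \cite{CR} for symmetric groups. We use the Calogero--Moser matrices of \cite{wilson, EG}, an automorphism of the type studied by Berest and Wilson \cite{BW}, and the isomorphism of Bezrukavnikov and Etingof \cite{BE}. The torus was suggested by the winding numbers in Webster's cylindrical KLRW algebras \cite{webster}. The modules of \S\ref{sec:formulas} are variants of the calibrated modules in \cite{SV, ruff, BCMN}, and their graded pieces are analogous to Postnikov's cylindric Schur functions \cite{postnikov}.

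The paper is arranged as follows. Notation and known results are collected in \S\ref{sec:background}. In \S\ref{sec:CM} we reduce Calogero--Moser matrices modulo $p$ and treat weight $0$. The Morita equivalence is in \S\ref{sec:reduction}, the torus in \S\ref{sec:principal}, and the main theorem in \S\ref{sec:main}. The closed formulas are proved in \S\ref{sec:formulas}.

\section{Background}\label{sec:background}

\subsection{Partitions}

For a box $\square$ of a partition $\nu$, let $c(\square)$ be its content (column minus row) and $h(\square)$ its hook length. Set
\[
B_\nu(t)=\sum_{\square}t^{c(\square)},\qquad H_\nu(t)=\prod_\square(1-t^{h(\square)}),\qquad n(\nu)=\sum_i(i-1)\nu_i,\qquad [p]=1+t+\dots+t^{p-1}.
\]
The {\bf beads} of $\nu$ are the elements of $\cB(\nu)=\{\nu_i-i\mid i\ge1\}$. Hooks correspond to pairs $m'<m$ in which $m$ is a bead and $m'$ is not, and the contents of such a hook are $m'+1,\dots,m$. For $0\le j<p$, the $j$th {\bf runner} is $j+p\bZ$, and the beads on it form the component $\nu^j$ of the $p$-quotient. The weight is $w=\sum_j|\nu^j|$. We get $\nu$ from its core $\kappa$ by $w$ moves, each of which slides a bead from some $m-p$ to $m$. The sign $\varepsilon(\nu)$ is $-1$ raised to the total number of beads passed in these moves.

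Let $b_j$ be the first empty position of $\kappa$ on runner $j$, and extend this by $b_{m+p}=b_m+p$. Then $\sum_{j=0}^{p-1}(b_j-j)=0$, and $m\mapsto b_m$ carries $\cB(\emptyset)$ onto $\cB(\kappa)$. Define $\nu^\circ$ by $\cB(\nu^\circ)=\{m\mid b_m\in\cB(\nu)\}$. It has empty core and the same quotient as $\nu$. We need three identities, in which $\overline{f}(t)=f(t^{-1})$:
\begin{align}
[p]\big(1-(1-t)(1-t^{-1})B_\kappa\big)&=\textstyle\sum_j t^{b_j},\label{eqn:core}\\
B_\nu-B_\kappa&=\textstyle[p]\,t^{1-p}\sum_jt^{b_j}B_{\nu^j}(t^p),\label{eqn:quotient}\\
B_\kappa+\overline B_\kappa-(1-t)(1-t^{-1})B_\kappa\overline B_\kappa&=\textstyle\sum_{\square\in\kappa}(t^{h(\square)}+t^{-h(\square)}).\label{eqn:hooks}
\end{align}
The first two follow from $\sum_{m\in\cB(\nu)}t^m-\sum_{m<0}t^m=(1-t^{-1})B_\nu$. The third is the standard formula for tangent weights on the Hilbert scheme \cite[Proposition 5.8]{nakajima}.

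\subsection{Rational Cherednik algebras}

Let $R$ be the ring of integers in a finite unramified extension of $\bQ_p$, which we enlarge when convenient, and let $\bF=R/p$. The algebra $\bH=\bH_n$ is generated over $R$ by $\Sigma_n$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. The group permutes the $x_i$ and the $y_i$, and
\[
[y_i,x_j]=-s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=\sum_{j\ne i}s_{ij},
\]
where $s_{ij}$ is a transposition. Any other $c\ne0$ is reduced to this case by rescaling the $y_i$. We have $\bH=R[x]\otimes R\Sigma_n\otimes R[y]$, with the grading $\deg x_i=1$, $\deg y_i=-1$.

The {\bf Verma module} $M(\tau)=R[x]\otimes\tau$ is generated by $\tau$, which sits in degree $0$ and is killed by the $y_i$. If $\tau$ is irreducible over $\bF$, its irreducible graded quotient $L(\tau)$ is absolutely irreducible. So nothing is lost by working over $\bF$. For a graded module $E$ we put $\ch E=\sum_i[E_i/pE_i]\,t^i$, with coefficients in the Grothendieck group of $\bF\Sigma_n$. Hilbert series are denoted by $\dim_t$.

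Set $s_i=s_{i,i+1}$, $\omega_i=x_iy_i+\sum_{j<i}s_{ij}$, and $\sigma=x_1s_1\cdots s_{n-1}$. The $\omega_i$ commute, and
\begin{align}\label{eqn:trig}
\begin{gathered}
\omega_{i+1}=s_i\omega_is_i+s_i,\qquad s_i\omega_j=\omega_js_i\ \ (j\ne i,i+1),\qquad \sigma\omega_i=\omega_{i+1}\sigma\ \ (i\in\bZ/n),\\
\sigma s_i=s_{i+1}\sigma\ \ (i\le n-2),\qquad \sigma^2s_{n-1}=s_1\sigma^2.
\end{gathered}
\end{align}
With $\sigma$ inverted, these relations and those of $\Sigma_n$ present $\bH[(x_1\cdots x_n)^{-1}]$. Inside this algebra, $\bH$ is generated by $\Sigma_n$, $\sigma$ and $\sigma^*=\sigma^{-1}\omega_1$; see \cite{suzuki}. Symmetric polynomials in the $\omega_i$ are central. On a lowest weight space the $\omega_i$ act as the Jucys--Murphy elements.

\subsection{Calogero--Moser matrices}\label{sec:char0}

Consider the quiver with vertices $0,\infty$, loops $X,Y$ at $0$, and arrows $\iota\colon\infty\to0$ and $\pi\colon0\to\infty$. Let $\Pi$ be its path algebra over $R$ modulo
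\[
YX-XY+e_0=\iota\pi,
\]
graded by $\deg X=1$, $\deg Y=-1$, $\deg\iota=\deg\pi=0$. An $\bH$-module $E$ gives a $\Pi$-module $\sF(E)=E^{\Sigma_{n-1}}\oplus E^{\Sigma_n}$, where $\Sigma_{n-1}$ is the stabilizer of $1$. Here $X=x_1$, $Y=y_1$, $\iota$ is the inclusion, and $\pi$ is the transfer $1+\sum_{j\ne1}s_{1j}$.

Let $Z$ be the center of $\bH$, and set $\cP=\bH\otimes_{R\Sigma_n}R$ and $\cV=\sF(\cP)$. We use the following results from characteristic $0$.
\begin{compactenum}[\rm (a)]
\item $Z[1/p]$ is a smooth domain. The module $\cP[1/p]$ is projective over it, with endomorphism ring $\bH[1/p]$. Its fibers are the irreducible modules, and each is the regular representation of $\Sigma_n$ \cite[Theorems 1.5, 1.7 and \S11]{EG}.
\item $\sF$ identifies $\Spec Z[1/p]$ with the Calogero--Moser space of $\Pi$-modules of dimension $(n,1)$, all of which are absolutely irreducible \cite[\S11]{EG}, \cite{wilson}. In particular, $Z[1/p]$ is generated by the traces of elements of $\Pi$ on $\cV[1/p]$.
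\item The points fixed by the grading are indexed by partitions $\nu$ of $n$. The fiber at the point $\chi_\nu$ is the irreducible quotient of $M(S^\nu)[1/p]$, whose character is $H_\nu(t)\ch M(S^\nu)$ \cite{gordon}. Consequently its $\Sigma_n$-invariants lie in degree $n(\nu)$, and its $\Sigma_{n-1}$-invariants have Hilbert series $t^{n(\nu)}B_\nu$ \cite[VI.8]{macdonald}.
\end{compactenum}
Let $\cP_\nu$ be the image of $\cP$ in the fiber at $\chi_\nu$. It is a graded lattice, and
\begin{align}\label{eqn:Pnu}
\ch\cP_\nu=t^{-n(\nu)}H_\nu(t)\ch M(S^\nu),\qquad \dim_t\sF(\cP_\nu)_0=B_\nu .
\end{align}

\subsection{Blocks}

The subring $P=R[x]^{\Sigma_n}\otimes R[y]^{\Sigma_n}$ is central, and $\bH$ and $\cP$ are free of finite rank over it.

\begin{lemma}\label{lem:center}
$Z$ is a normal domain and $\bH=\End_Z(\cP)$.
\end{lemma}

\begin{proof}
Both statements hold after inverting $p$, by (a). Let $\delta=\prod_{i\ne j}(x_i-x_j)$. The elements $y_i+\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij}$ and the $x_i$ generate a smooth commutative $R[\delta^{\pm1}]$-algebra $A$, on whose spectrum $\Sigma_n$ acts freely. We have $\bH[1/\delta]=A\rtimes\Sigma_n$ and $\cP[1/\delta]=A$, so both statements also hold after inverting $\delta$. Since $p,\delta$ is a regular sequence in $P$, each of $Z$, $\bH$, $\cP$ is the intersection of its two localizations.
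\end{proof}

The description of $\cP[1/\delta]$ also shows that $X$ has characteristic polynomial $\prod_i(U-x_i)$ on $\cV_0$. By applying automorphisms of $\bH$ we get the corresponding statements for $Y$ and $X-Y^{p-1}$.

Central elements of nonzero degree kill $L(\tau)$. Those of degree $0$ act on $\tau$ through the center of $R\Sigma_n$, and the symmetric polynomials in the $\omega_i$ separate the blocks of $\Sigma_n$. So the central character of $L(\tau)$ is a maximal ideal $\fm_{\kappa,w}\subset Z$ which determines, and is determined by, the block $(\kappa,w)$ of $\tau$. An irreducible module over a finite-dimensional graded algebra can be graded, so these are all of the maximal ideals containing $p$ and $P_+$.

A hat denotes completion at $\fm=\fm_{\kappa,w}$, and we write $\wh\bH_{\kappa,w}$ when the block needs to be named. The irreducible $\wh\bH$-modules are the $L(\tau)$ with $\tau$ in the block. By Lemma~\ref{lem:center} and excellence, $\wh Z$ is a normal domain and $\wh\bH=\End_{\wh Z}(\wh\cP)$. We always put $r=|\kappa|$.

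\section{Calogero--Moser modules in characteristic $p$}\label{sec:CM}

Let $M,N$ be finite-dimensional graded $\Pi$-modules over $\bF$. All $\Ext$ groups are taken over $\Pi/p$. Writing an extension in block triangular form shows that $\Hom(M,N)$ and $\Ext^1(M,N)$ are the first two cohomology groups of a complex
\begin{align}\label{eqn:complex}
\begin{array}{c}\Hom(M_0,N_0)\,\oplus\\ \Hom(M_\infty,N_\infty)\end{array}\to
\begin{array}{c}\Hom(M_0,N_0)^{\oplus2}\,\oplus\\ \Hom(M_\infty,N_0)\oplus\Hom(M_0,N_\infty)\end{array}\to\Hom(M_0,N_0).
\end{align}
The two middle copies of $\Hom(M_0,N_0)$ are shifted in degree by $\pm1$, and the second map is the linearization of the relation. Under the trace pairing, its cokernel is dual to the space of homomorphisms $N\to M$ that vanish on $N_\infty$. When $M=N$, this cokernel contains the obstructions to lifting $M$.

A module with $M_\infty=0$ is a module over the Weyl algebra. The only irreducible one on which $X$ and $Y$ are nilpotent is
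\[
W=\bF[X]/(X^p),\qquad Y=-d/dX,\qquad \dim_tW=[p].
\]
The operator $X-Y^{p-1}$ permutes the basis $1,X,\dots,X^{p-1}$ cyclically, so it is unipotent. Since the Weyl algebra is Azumaya over $\bF[X^p,Y^p]$, the group $\Ext^1(W,W)$ is the tangent space to this plane at the origin.

\begin{proposition}\label{prop:V}
For each block $(\kappa,w)$ there is a graded absolutely irreducible $\Pi$-module $V$ over $\bF$, with $\dim_tV_\infty=1$, that has the following properties.
\begin{compactenum}[\rm (1)]
\item For each $\nu$ in the block, the composition factors of $\sF(\cP_\nu)/p$ are $V$ and $w$ shifts of $W$. Every irreducible subquotient of $\cV/\fm\cV$ is $V$ or $W$.
\item $\dim_tV_0=B_\kappa$, $\ \dim_t\Ext^1(W,V)=\sum_jt^{b_j+1-p}$, and $\dim_t\Ext^1(V,W)=\sum_jt^{p-1-b_j}$.
\item $X-Y^{p-1}$ is nilpotent on $V$.
\end{compactenum}
\end{proposition}

\begin{proof}
The characteristic polynomial of $a\in\Pi$ on $\cV$ has coefficients in $Z$, because $Z$ is normal. Modulo $\fm$ it is the characteristic polynomial of $a$ on $\sF(\cP_\nu)/p$. So, by the Brauer--Nesbitt theorem, the composition factors of this module do not depend on $\nu$. Exactly one factor $V$ is nonzero at $\infty$, and the others are shifts of $W$. If $\cV/\fm\cV$ had another irreducible subquotient, we could choose $a$ acting as $1$ on it and as $0$ on $V$ and $W$. This would contradict the Cayley--Hamilton theorem.

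By \eqref{eqn:quotient} and \eqref{eqn:Pnu}, we have $\dim_tV_0=B_\kappa+[p]f$ for a Laurent polynomial $f$. For the pair $(W,V)$, the complex \eqref{eqn:complex} has cohomology only in the middle. Using \eqref{eqn:core}, we get
\[
t^{p-1}\dim_t\Ext^1(W,V)=[p]\big(1-(1-t)(1-t^{-1})\dim_tV_0\big)=\sum_jt^{b_j}+t^{-1}(1-t^p)^2f.
\]
The coefficients are nonnegative, and those with exponent congruent to $j$ modulo $p$ add up to $1$. So the part of the sum in this residue class is one monomial. It is congruent to $t^{b_j}$ modulo $(1-t^p)^2$, and hence equals $t^{b_j}$. Thus $f=0$. The calculation of $\Ext^1(V,W)$ is the same, and this proves (1) and (2).

For the pair $(V,V)$, the last cohomology group of \eqref{eqn:complex} vanishes, and $\dim_t\Ext^1(V,V)$ is given by \eqref{eqn:hooks}. No hook length of $\kappa$ is divisible by $p$. Replacing $X$ by $X-\epsilon Y^{p-1}$ gives a graded deformation of $V$ over $\bF[\epsilon]$, with $\deg\epsilon=p$. If it is trivial modulo $\epsilon^i$, then its class modulo $\epsilon^{i+1}$ lies in a graded piece of $\Ext^1(V,V)$ of degree divisible by $p$, which is $0$. So it is trivial to all orders, and the characteristic polynomial of $X-\epsilon Y^{p-1}$ does not depend on $\epsilon$. This proves (3).
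\end{proof}

When $\kappa=\emptyset$, the module $V$ is one-dimensional, and we call it $V^\emptyset$. In general, let $\wh\Pi$ be the completion of $\Pi$ with respect to the annihilator of $V\oplus W$. It is a profinite algebra, and it acts on $\wh\cV$ by (1).

\begin{proposition}\label{prop:weight0}
If $w=0$, then $\wh Z\cong R[[a_1,\dots,a_{2r}]]$ and $\wh\bH\cong\Mat_{r!}(\wh Z)$. In particular, $\cP_\kappa/p$ is irreducible, and $\ch L(S^\kappa)=H_\kappa(t)\ch M(S^\kappa)$.
\end{proposition}

\begin{proof}
By the last paragraph of the previous proof, the universal deformation ring $R_V$ of $V$ is a power series ring over $R$ in $2r$ variables. Let $\Lambda$ be the $\wh Z$-algebra of endomorphisms of $\wh\cV$ generated by $\Pi$. Its only irreducible module is $V$, so $\Lambda=\Mat_{r+1}(\Lambda_0)$. The algebra $\Lambda_0$ is finite over $\wh Z$ and acts faithfully on a torsion-free module of rank $1$. So $\Lambda_0=\wh Z$ by normality.

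We get a deformation of $V$ over $\wh Z$, and hence a map $R_V\to\wh Z$ whose image contains the coefficients of all characteristic polynomials. The image contains $P$, so the map is finite. It is injective because the two rings have the same dimension, and it is surjective after inverting $p$ by \S\ref{sec:char0}(b). Since $R_V$ is normal, it is an isomorphism. Finally, $\cP$ is free over $P$, so $\wh\cP$ is a maximal Cohen--Macaulay module over the regular ring $\wh Z$. Hence it is free, and Lemma~\ref{lem:center} applies.
\end{proof}

\section{Reducing $(\kappa,w)$ to $(\emptyset,w)$}\label{sec:reduction}

Assume that $r,w>0$. We begin with $\wh\Pi$. Set $\tilde X=X-Y^{p-1}$. By Proposition~\ref{prop:V}, the limit $e_2=\lim_i\tilde X^{p^i}$ exists in $\wh\Pi$. It is an idempotent that acts as $0$ on $V$ and as $1$ on $W$. Put $e_1=e_0-e_2$, and for $a=1,2$ define
\[
Y_a=e_aYe_a,\qquad X_a=e_a\tilde X+Y_a^{p-1},\qquad\iota_a=e_a\iota,\qquad\pi_a=\pi e_a.
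\]
Let $\Pi'$ be the path algebra of the quiver with vertices $1,2,\infty$ and these eight arrows, modulo the relations $Y_aX_a-X_aY_a+e_a=\iota_a\pi_a$. We regard $V$ as a $\Pi'$-module supported at $1$ and $\infty$, and $W$ as one supported at $2$.

\begin{lemma}\label{lem:Pi}
These formulas identify $\wh\Pi$ with the completion of $\Pi'$ with respect to the annihilator of $V\oplus W$. The identification preserves degrees modulo $p$.
\end{lemma}

\begin{proof}
The relation of $\Pi$ can be written as $Y\tilde X-\tilde XY+e_0=\iota\pi$. Its diagonal blocks are the relations of $\Pi'$. Its off-diagonal blocks are linear equations for $e_1Ye_2$ and $e_2Ye_1$. They have unique solutions in either completion, because $e_1\tilde X$ and $e_2\tilde X-e_2$ are topologically nilpotent. This gives the inverse map. The last statement holds because $\tilde X$ has degree $1$ modulo $p$, so that $e_2$ has degree $0$ modulo $p$.
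\end{proof}

\begin{theorem}\label{thm:morita}
There is an idempotent $\be\in\wh\bH_{\kappa,w}$ with stabilizer $\Sigma_r\times\Sigma_{pw}$, whose $\Sigma_n$-conjugates are orthogonal and add up to $1$, and an isomorphism
\[
\be\,\wh\bH_{\kappa,w}\,\be\cong\wh\bH_{\kappa,0}\,\wh\otimes\,\wh\bH_{\emptyset,w}
\]
which is the identity on $\Sigma_r\times\Sigma_{pw}$. Hence $\wh\bH_{\kappa,w}\cong\Mat_{n!/(pw)!}\big(\wh\bH_{\emptyset,w}[[a_1,\dots,a_{2r}]]\big)$. There is a bijection $\tau\mapsto\tau^\circ$ such that $\be L(\tau)\cong L(S^\kappa)\boxtimes L(\tau^\circ)$, and
\[
\dim L(\tau)=\frac{n!}{(pw)!}\dim L(\tau^\circ).
\]
\end{theorem}

\begin{proof}
For any polynomial $f$, the commutator $[f(y_i),x_j]=-\frac{f(y_i)-f(y_j)}{y_i-y_j}s_{ij}$ is symmetric in $i\ne j$. So the elements $\tilde x_i=x_i-y_i^{p-1}$ and $y_i$ satisfy the defining relations of $\bH$. By Proposition~\ref{prop:V},
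\[
\prod_i(U-\tilde x_i)\equiv U^r(U-1)^{pw}\pmod\fm .
\]
Complete $\bH$ at the corresponding maximal ideal of the central ring $R[\tilde x]^{\Sigma_n}$. Let $\be$ be the idempotent of the completion of $R[\tilde x]$ on which $\tilde x_1,\dots,\tilde x_r$ are near $0$ and the other $\tilde x_i$ are near $1$. We have
\begin{align}\label{eqn:BE}
y_i\be=\be y_i\be-\sum_j(\tilde x_i-\tilde x_j)^{-1}s_{ij}\be,
\end{align}
where the sum is over those $j$ for which exactly one of $i,j$ is at most $r$. It follows that the elements $\tilde x_i\be$ and $y_i'=\be y_i\be$ satisfy the relations of $\bH_r\otimes\bH_{pw}$. Filtering by degree in $y$ and using the PBW theorem, we see that they identify the corner at $\be$ with the corresponding completion of $\bH_r\otimes\bH_{pw}$. This is the isomorphism of \cite[Theorem 3.2]{BE}. We replace its generators $\tilde x_i\be$ by $x_i'=\tilde x_i\be+(y_i')^{p-1}$, which satisfy the same relations. Then $\fm$ corresponds to a pair of maximal ideals $\fm',\fm''$ in the centers of $\bH_r$ and $\bH_{pw}$. It remains to identify them.

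Any $\wh\bH$-module $E$ is induced from $\be E$ as a representation of $\Sigma_n$. So the summands of $\sF(E)$ at $e_1$, $e_2$, $e_\infty$ are identified with
\begin{align}\label{eqn:FBE}
(\be E)^{\Sigma_{r-1}\times\Sigma_{pw}},\qquad(\be E)^{\Sigma_r\times\Sigma_{pw-1}},\qquad(\be E)^{\Sigma_r\times\Sigma_{pw}},
\end{align}
by projecting to $\be E$ (for the second one, first apply $s_{1,r+1}$). By \eqref{eqn:BE}, the operators $X_1,Y_1,X_2,Y_2$ become $x_1',y_1',x_{r+1}',y_{r+1}'$. The operators $\iota_a,\pi_a$ become inclusions and transfers.

Take $E=\cP_\nu$ and write $\be E[1/p]=E'\boxtimes E''$. By \eqref{eqn:FBE}, the reduction of $\sF(E')$ modulo $p$ is $V$, and that of $\sF(E'')$ has composition factors $V^\emptyset$ and $w$ copies of $W$. The operators $X$ and $Y$ are nilpotent on these, so $\fm'$ and $\fm''$ contain the respective ideals $P_+$. Thus they come from blocks. By Proposition~\ref{prop:V}, the composition factors determine the block: the grading of $V$ is unique once $V_\infty$ is put in degree $0$, and $B_\kappa$ determines $\kappa$. So $\fm'=\fm_{\kappa,0}$ and $\fm''=\fm_{\emptyset,w}$. The remaining statements follow from Proposition~\ref{prop:weight0}.
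\end{proof}

If $r=0$ we set $\tau^\circ=\tau$. Note that the construction is defined over $\bZ_p$, and that it identifies $\be\wh\cP$ with the completed tensor product of the modules $\wh\cP$ for the two factors.

\section{The case $\kappa=\emptyset$}\label{sec:principal}

In this section $n=pw$ and $\kappa=\emptyset$. Take variables $t_j$ for $j\in\bZ/p$, and define monomials $z_m$ for $m\in\bZ$ by
\[
z_0=1,\qquad z_m=t_mz_{m-1},\qquad\text{so that}\quad z_{m+p}=qz_m,\quad q=t_0t_1\cdots t_{p-1}.
\]

\subsection{The multigrading}

In this block, $\prod_i(U-\omega_i)$ is congruent to $\prod_{j\in\bZ/p}(U-j)^w$. Complete $\bH$ at the corresponding maximal ideal of $R[\omega]^{\Sigma_n}$. Given $\bt=(t_j)\in(R^\times)^p$, let $\phi$ be the locally constant function equal to $t_j$ near $j$. Replacing $\sigma$ by $\phi(\omega_1)\sigma$ preserves the relations \eqref{eqn:trig}, since $\phi(\omega_1)\phi(\omega_2)$ commutes with $s_1$. Approximating $\phi$ by polynomials, we obtain an automorphism $\theta_\bt$ that fixes $\Sigma_n$ and the $\omega_i$, with
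\begin{align}\label{eqn:theta}
\theta_\bt(x_1)=\phi(x_1y_1)\,x_1,\qquad\theta_\bt(y_1)=y_1\,\phi(x_1y_1)^{-1}.
\end{align}

A {\bf multigrading} of a graded module is a refinement of its grading to a grading by monomials in the $t_j$, subject to three conditions. It is preserved by $\Sigma_n$ and the $\omega_i$; the operator $\sigma$ has degree $t_j$ on the summand where $\omega_n\equiv j$; and $\sigma^*$ has degree $t_j^{-1}$ on the summand where $\omega_1\equiv j$.

By \eqref{eqn:theta}, $\theta_\bt$ acts on each Verma module of the block, fixing the lowest weight space. The Verma module is spanned by the vectors obtained from that space by applying the $s_i$ and the components of $\sigma$. These are eigenvectors whose eigenvalues are monomials in $\bt$. Since $R$ can be enlarged, the Verma modules are multigraded, and so are their irreducible quotients. In particular, $\theta_\bt$ fixes the class of each $L(\tau)$, and it extends to $\wh\bH_{\emptyset,w}$. It acts on each $\cP_\lambda$ through a multigrading in which the invariant generator has trivial degree.

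We can now define the matrix $d$. For $\lambda$ and $\tau$ in the principal block, let
\[
d_{\lambda,\tau}\in\bZ_{\ge0}[t_0^{\pm1},\dots,t_{p-1}^{\pm1}]
\]
be the multigraded multiplicity of $L(\tau)$ in $\cP_\lambda/p$.

The formulas \eqref{eqn:theta}, with $X,Y$ in place of $x_1,y_1$, preserve $XY$ and $YX$. So they define automorphisms of $\wh\Pi$ which are compatible with $\sF$. The basis vector $X^{p-1-j}$ of $W$ has multidegree $z_{p-1}/z_j$. In the Weyl algebra, $X^p$ and $Y^p$ have multidegrees $q$ and $q^{-1}$.

\begin{lemma}\label{lem:Wmult}
The multigraded multiplicity of $W$ in $\sF(\cP_\lambda)/p$ is $z_{p-1}^{-1}\sum_jz_jB_{\lambda^j}(q)$.
\end{lemma}

\begin{proof}
We may replace $\sF(\cP_\lambda)$ by the lattice generated by its part at $\infty$. The reduction of this lattice is indecomposable. So its composition factors are linked by nonzero $\Ext^1$ groups to the unique factor $V^\emptyset$, which has trivial degree. We have $\Ext^1(V^\emptyset,W)=W$ and $\Ext^1(W,V^\emptyset)=W^*$, and $\Ext^1(W,W)$ has multidegrees $q^{\pm1}$. Hence every factor $W$ is shifted by a monomial $q^iz_j/z_{p-1}$. These monomials stay distinct when all the $t_j$ are set equal to $t$, so the result follows from \eqref{eqn:quotient} and \eqref{eqn:Pnu}.
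\end{proof}

\subsection{Formal characters}

A multigraded module $E$ is the sum of the pieces on which the multidegree is fixed and $(\omega_1,\dots,\omega_n)$ is congruent to a fixed word $\bi$ in the alphabet $\bZ/p$. Let $\wt E$ be the generating function of their ranks. It is a series in the $t_j$ whose coefficients are linear combinations of words. We multiply words by the shuffle product, which is commutative.

The series $\wt L(\tau)$ are linearly independent over $\bQ(t_0,\dots,t_{p-1})$. Indeed, their lowest terms are the formal characters of the $\tau$, which are independent \cite[Theorem 5.3.1]{kleshchev}.

For a skew shape, let $\wt(\lambda/\mu)$ be the sum of the residue words of its standard tableaux, and let $\bt^{\lambda/\mu}=\prod_\square t_{c(\square)}$. For any partition $\lambda$, define
\[
\Delta_\lambda=\prod_{\square\in\lambda}t_{c(\square)}^{\,1-\mathrm{row}(\square)}\prod_{\text{hooks }m'<m}(1-z_m/z_{m'}).
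\]

\begin{lemma}\label{lem:verma}
For $\lambda$ in the principal block, we have $\wt\cP_\lambda=\Delta_\lambda\wt M(S^\lambda)$ and
\[
\wt M(S^\lambda)=\sum\ \prod_{a\ge0}(\bt^{\mu_a/\mu_{a-1}})^a\,\wt(\mu_a/\mu_{a-1}),
\]
where the sum is over the chains $\emptyset=\mu_{-1}\subseteq\mu_0\subseteq\mu_1\subseteq\cdots$ that stabilize at $\lambda$.
\end{lemma}

\begin{proof}
The double cosets of $\Sigma_n$ in the monoid generated by $\Sigma_n$ and $\sigma$ are indexed by the monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $a_1\le\dots\le a_n$. Ordering them by the length of their shortest elements gives the Mackey filtration of $M(S^\lambda)$. By \eqref{eqn:trig}, moving a function of the $\omega_i$ through a reduced word permutes its variables, up to shorter words. So the filtration is stable under the $\omega_i$ and $\theta_\bt$. The subquotient for $(a_i)$ is induced from the restriction of $S^\lambda$ to the stabilizer of $(a_i)$, and $\theta_\bt$ acts on it through the operator $\prod_i\phi(\omega_i)^{a_i}$ on $S^\lambda$. The branching rule now gives the second formula.

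After inverting $p$, the term indexed by a chain has a line of $\Sigma_n$-invariants if all of its skew shapes are horizontal strips, and has no invariants otherwise. So the invariants of $M(S^\lambda)$ are counted by semistandard tableaux of shape $\lambda$ with nonnegative entries. Subtracting $i-1$ from the entries in row $i$ gives reverse plane partitions. By Gansner's formula \cite{gansner}, their generating function by diagonal sums is $\prod_{\text{hooks}}(1-z_m/z_{m'})^{-1}$. So the invariants have multigraded dimension $\Delta_\lambda^{-1}$. Every composition factor of $M(S^\lambda)[1/p]$ is a shift of $\cP_\lambda[1/p]$, since the contents determine $\lambda$. Each factor has one line of invariants, so the first formula follows.
\end{proof}

\section{Graded decomposition numbers}\label{sec:main}

For a core $\kappa$, define the substitution
\[
\xi_\kappa\colon t_j\mapsto t^{\,b_j-b_{j-1}},\qquad\text{so that}\qquad z_m\mapsto t^{\,b_m-b_0},\quad q\mapsto t^p .
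\]
For $\kappa=\emptyset$ it sends every $t_j$ to $t$.

\begin{theorem}\label{thm:main}
Let $(\kappa,w)$ be any block. There are integers $m_\tau$ such that, for all $\nu$ and $\tau$ in the block, the graded multiplicity of $L(\tau)$ in $\cP_\nu/p$ is $t^{-m_\tau}\xi_\kappa(d_{\nu^\circ,\tau^\circ})$. In particular, \eqref{eqn:intro} holds.
\end{theorem}

\begin{proof}
We may assume that $r,w>0$. Choose a large prime $\ell\ne p$, and enlarge $R$ so that it contains a primitive $\ell$th root of unity $\zeta$.

{\it Step 1: two symmetries.} An automorphism of $\wh\bH$ that fixes $\Sigma_n$ pointwise acts on $\wh\cP$, and hence on $\wh\cV$. By a {\bf symmetry} we mean a pair consisting of such an automorphism and an automorphism of $\wh\Pi$ fixing $e_\infty$. We require both to be continuous and $R$-linear, to fix the class of every irreducible module, and to satisfy $\gamma(av)=\gamma(a)\gamma(v)$ for $a\in\wh\Pi$ and $v\in\wh\cV$. Since $\bF$ is finite, the symmetries form a profinite group.

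Let $\alpha$ be the symmetry that multiplies elements of degree $i$ in $\bH$ and $\Pi$ by $\zeta^i$.

Let $\bt$ be the point obtained by applying $\xi_\kappa$ and setting $t=\zeta$. On $\be\wh\bH\be$, let $\beta$ act by the grading at $\zeta$ on the factor $\wh\bH_{\kappa,0}$, and by $\theta_\bt$ on the factor $\wh\bH_{\emptyset,w}$. This extends uniquely to an automorphism of $\wh\bH$ that fixes $\Sigma_n$. On $\wh\Pi$, use Lemma~\ref{lem:Pi}: let $\beta$ act by the grading on $X_1,Y_1$, by \eqref{eqn:theta} on $X_2,Y_2$, and trivially on $\iota_a,\pi_a$. By \eqref{eqn:FBE}, $\beta$ is a symmetry. We have $\alpha^\ell=\beta^\ell=1$.

{\it Step 2: $\alpha$ and $\beta$ agree to first order.} Both act on $V$ through its grading. On $W$, the first acts through the grading and the second through the multigrading. By transport of structure they act on the four groups $\Ext^1$ between $V$ and $W$, and we compare these actions.

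On a self-extension of $V$ we have $X_1=X$ and $Y_1=Y$, so the two actions on $\Ext^1(V,V)$ agree. On a self-extension of $W$ we have $X_2=X$ and $Y_2=Y$. Both symmetries multiply $X^p$ by $\zeta^p$ and $Y^p$ by $\zeta^{-p}$, so the two actions on $\Ext^1(W,W)$ agree.

By Proposition~\ref{prop:V}, the grading modulo $p$ splits $\Ext^1(V,W)$ into $p$ lines, and $\alpha$ acts on the line of degree $p-1-j$ by $\zeta^{p-1-b_j}$. Over $\Pi'$, an extension of $V$ by $W$ is given by the map $\iota_2\colon V_\infty\to W$, so $\Ext^1(V,W)=W$. Lemma~\ref{lem:Pi} preserves degrees modulo $p$, so the same line is spanned by $X^{p-1-j}$. Thus $\beta$ acts on it by $z_{p-1}/z_j=\zeta^{b_{p-1}-b_j}$. The ratio of these two eigenvalues does not depend on $j$. In the same way, the eigenvalues on $\Ext^1(W,V)$ are $\zeta^{b_j+1-p}$ and $\zeta^{b_j-b_{p-1}}$, which have the inverse ratio. So after we rescale the operator by which $\beta$ acts on $W$, the actions agree on all four groups.

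Let $\fr$ be the radical of $\wh\Pi$. The algebra $\wh\Pi/(p,\fr^2)$ is a split extension of $\End(V)\times\End(W)$ by a bimodule whose multiplicity spaces are dual to these four groups. By the Wedderburn--Malcev and Skolem--Noether theorems, $\alpha\beta^{-1}$ is an inner automorphism of it.

{\it Step 3: conjugacy.} Let $\Gamma$ be the closed group generated by $\alpha$ and $\beta$, and let $\overline\Gamma$ be its image in the group of outer automorphisms of $\wh\Pi$. The automorphisms of $\wh\Pi$ that are trivial modulo $(p,\fr^2)$ form a pro-$p$ group. So, by Step 2, $\overline\Gamma$ has a normal pro-$p$ subgroup with cyclic quotient of order dividing $\ell$, and $\alpha$ and $\beta$ map to the same generator of this quotient. By Sylow's theorem they are conjugate in $\overline\Gamma$. Choose $\gamma\in\Gamma$ so that $\alpha'=\gamma\alpha\gamma^{-1}$ differs from $\beta$ on $\wh\Pi$ by conjugation by a unit $\eta'$.

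Then $\alpha'\beta^{-1}$ fixes the trace of every element of $\Pi$ on $\wh\cV[1/p]$. By \S\ref{sec:char0}(b) it fixes $Z$, and hence $\wh Z$. So it is a $\wh Z$-linear automorphism of $\wh\cP$. By Lemma~\ref{lem:center}, there is a unit $\eta\in\wh\bH$ such that
\begin{align}\label{eqn:inner}
\alpha'=\eta\beta\quad\text{on }\wh\cP.
\end{align}

{\it Step 4: comparing fibers.} Let $\lambda$ have empty core and weight $w$. The pair $(\chi_\kappa,\chi_\lambda)$ is an $R$-point of $\wh Z$. The fiber of $\wh\cP$ at this point, modulo torsion, is $E_\lambda=\Ind(\cP_\kappa\boxtimes\cP_\lambda)$. The point is fixed by $\beta$, and hence by $\alpha'$, so it is the image under $\gamma$ of a point fixed by $\alpha$. We take $\ell$ larger than the absolute values of the degrees of a set of homogeneous generators of $Z$. Then a point fixed by $\alpha$ is fixed by the grading, so it is $\chi_\nu$ for some $\nu$ in the block. The two blocks contain the same number of partitions, so $\lambda\leftrightarrow\nu$ is a bijection. The symmetry $\gamma$ carries $\cP_\nu$ to $E_\lambda$, and the action of $\alpha$ to that of $\alpha'$.

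Let $\alpha_\tau$ be the operator on $L(\tau)$ given by its grading at $\zeta$, transported by $\gamma$. Let $\beta_\tau$ be the operator given by the grading of $L(S^\kappa)$ and the multigrading of $L(\tau^\circ)$. Since $\cP_\kappa/p$ is irreducible, a multigraded composition series of $\cP_\lambda/p$ gives a $\beta$-stable composition series of $E_\lambda/p$. By \eqref{eqn:inner} it is also $\alpha'$-stable. On a factor $L(\tau)$, the two symmetries act as $\zeta^a\beta_\tau$ and $\zeta^{a'}\alpha_\tau$. By Schur's lemma, $\eta\beta_\tau$ is a scalar multiple of $\alpha_\tau$, so $a-a'$ modulo $\ell$ depends only on $\tau$. Therefore there are integers $m_\tau$, independent of $\nu$, with
\begin{align}\label{eqn:cong1}
[\cP_\nu/p:L(\tau)]_t\equiv t^{-m_\tau}\xi_\kappa(d_{\lambda,\tau^\circ})\pmod{t^\ell-1}.
\end{align}

To identify $\lambda$, apply the same argument to the $\wh\Pi$-module $\sF(E_\lambda)$. It is absolutely irreducible after inverting $p$, so $\alpha'$ acts on it as a scalar multiple of $\eta'\beta$. Both symmetries act trivially on its part at $\infty$, which belongs to the composition factor $V$. So the scalar, modulo $p$, does not depend on $\lambda$. Now compare the multiplicities of $W$, using \eqref{eqn:quotient} for $\alpha'$ and Lemma~\ref{lem:Wmult} for $\beta$. We get an integer $m$, independent of $\nu$, with
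\begin{align}\label{eqn:cong2}
\sum_jt^{b_j}B_{\nu^j}(t^p)\equiv t^m\sum_jt^{b_j}B_{\lambda^j}(t^p)\pmod{t^\ell-1}.
\end{align}

Apart from the shifts $m_\tau$ and $m$, the Laurent polynomials in \eqref{eqn:cong1} and \eqref{eqn:cong2} belong to a finite list that does not depend on $\ell$. Let $C$ bound the absolute values of their exponents. The shifts can be chosen to have absolute value at most $2C$, so for $\ell>6C$ the congruences are equalities. Summing \eqref{eqn:cong2} over all pairs $\lambda\leftrightarrow\nu$ shows that $m=0$. The $b_j$ are distinct modulo $p$, so $B_{\nu^j}=B_{\lambda^j}$ for all $j$. Hence $\lambda=\nu^\circ$. Finally, \eqref{eqn:intro} follows from \eqref{eqn:Pnu}.
\end{proof}

\begin{corollary}\label{cor:symmetric}
Fix $\tau$, and consider the Laurent polynomials $t^{n(\nu)}\xi_\kappa(d_{\nu^\circ,\tau^\circ})$ as $\nu$ runs over the block $(\kappa,w)$. The smallest exponent occurring in any of them is $m_\tau$, and the coefficient of $t^{m_\tau}$ is the decomposition number $[S^\nu:\tau]$ of the symmetric group. The equations \eqref{eqn:intro} determine $\ch L(\tau)$ for every $\tau$ in the block.
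\end{corollary}

\begin{proof}
The lowest graded piece of $\cP_\nu$ is a lattice in $S^\nu$, in degree $-n(\nu)$. So $t^{n(\nu)}[\cP_\nu/p:L(\tau)]_t$ is a polynomial with constant term $[S^\nu:\tau]$. The decomposition matrix of a block has linearly independent columns. In particular no column is zero, which gives the first statement. It also follows that the matrix of coefficients in \eqref{eqn:intro} has linearly independent columns over $\bQ(t)$.
\end{proof}

\section{Character formulas}\label{sec:formulas}

Throughout this section $w\ge1$.

\subsection{Closed walks}

Fix $1\le k\le p-1$, and place $k$ particles at distinct sites of $\bZ/p$. The letter $i$ moves a particle from $i-1$ to $i$, provided that $i$ is empty. A {\bf closed walk} is a word $\bi$ of length $pw$ that can be applied to some configuration $\mu$ and returns it to itself. In such a word each letter occurs $w$ times, and the occurrences of $i$ and $i+1$ alternate. The word determines $\mu$, because $i\in\mu$ exactly when $i+1$ comes first. We regard $\mu$ as a subset of $\{0,\dots,p-1\}$, and put $z_\mu=\prod_{j\in\mu}z_j$.

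\begin{proposition}
The principal block of $\bH_{pw}$ contains an irreducible multigraded module $L^k$ over $\bF$ with $\wt L^k=\sum z_\mu^{-1}\,\bi$, summed over the closed walks of $k$ particles.
\end{proposition}

\begin{proof}
Put $n=pw$. Take a basis $v_{\bi,h}$, where $\bi=(i_1,\dots,i_n)$ is a closed walk and $h\in\bZ$. Let $\omega_j$ act by $i_j$. With $a=i_{j+1}-i_j\ne0$, set
\[
s_jv_{\bi,h}=a^{-1}v_{\bi,h}+(1+a^{-1})v_{s_j\bi,h},
\]
where the second term is omitted if $a=\pm1$. This is Young's seminormal form, as in \cite{ruff}. The braid relations hold because, for $p>2$, any three consecutive letters are distinct; for $p=2$ every $s_j$ acts as $1$. Let $\sigma$ move the last letter to the front, and increase $h$ by $1$ if that letter is $0$. The relations \eqref{eqn:trig} hold, so $\bH$ acts. The operator $\sigma^*=\sigma^{-1}\omega_1$ kills the words that begin with $0$, so it never decreases $h$. Hence the vectors with $h=0$ form a basis of a subquotient $L^k$. Moving a last letter $i\ne0$ to the front replaces $i$ by $i-1$ in $\mu$. So giving $v_{\bi,0}$ the degree $z_\mu^{-1}$ defines a multigrading.

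The basis vectors have distinct $\omega$-weights, so any submodule is spanned by some of them. Each $\mu$ has a closed walk: order the $p$ letters as $\mu$ prescribes, which is possible since $0<k<p$, and repeat $w$ times. The walks from $\mu$ are the linear extensions of one poset, so they are connected by the transpositions with $a\ne\pm1$. If $i\in\mu$, $i-1\notin\mu$ and $i\ne0$, then some walk from $\mu$ ends in $i$. On this walk $\sigma^*\sigma=\omega_n$ is nonzero, so $\sigma$ and $\sigma^*$ connect $\mu$ in both directions to the configuration with $i-1$ in place of $i$. Such moves connect all of the configurations, so $L^k$ is irreducible. Its words have each residue $w$ times, so it lies in the principal block.
\end{proof}

For a partition $\rho$, define
\[
C_\rho(u,q)=\begin{cases}1+u&\text{if }\rho=\emptyset,\\ u(1-q)(-q)^l&\text{if $\rho$ is a hook with $l+1$ rows},\\ 0&\text{otherwise}.\end{cases}
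\]

\begin{lemma}\label{lem:det}
With $\lambda$ running over the partitions of $pw$ with empty core, we have
\[
\sum_{k=1}^{p-1}(-1)^{(k-1)w}u^k\wt L^k=\sum_\lambda\varepsilon(\lambda)\prod_{j=0}^{p-1}C_{\lambda^j}(u/z_j,q)\ \wt M(S^\lambda).
\]
\end{lemma}

\begin{proof}
Let $g$ be the lower unitriangular $\bZ\times\bZ$ matrix whose entry $g_{m,m'}$ is the word $(m'+1,\dots,m)$. Thus $g=\sum_\bi\bi\,f_{i_N}\cdots f_{i_1}$, summed over all words $\bi=(i_1,\dots,i_N)$, where $f_i$ moves the basis vector $m-1$ to $m$ whenever $m\equiv i$. By the definition of the shuffle product, $g$ acts on exterior powers by the same formula, with the $f_i$ acting as derivations. In particular, its minor with rows $\cB(\lambda)$ and columns $\cB(\mu)$ is $\wt(\lambda/\mu)$.

Let $D=\diag(z_m)_{m\in\bZ}$, and define
\[
G=\cdots(D^2gD^{-2})(DgD^{-1})\,g,\qquad\text{so that}\qquad G=DGD^{-1}g.
\]
By Lemma~\ref{lem:verma} and the Cauchy--Binet formula, $\wt M(S^\lambda)$ is the minor of $G$ with rows $\cB(\lambda)$ and columns $\cB(\emptyset)$.

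Both matrices are $p$-periodic. We encode $G$ as the $p\times p$ matrix $G(s)$ with entries $\sum_aG_{i+pa,j}s^a$ for $0\le i,j<p$, and similarly for $g$. Put $D_0=\diag(z_0,\dots,z_{p-1})$. The relation between $G$ and $g$ becomes $D_0^{-1}g(s)=G(qs)^{-1}D_0^{-1}G(s)$. Therefore
\begin{align}\label{eqn:det}
\det\big(1+uD_0^{-1}g(s)\big)=\det\big(1+uD_0^{-1}G(s)G(qs)^{-1}\big).
\end{align}
We compare the coefficients of $s^w$. On the left, the coefficient of $u^k$ is a trace on the $k$th exterior power, which counts closed walks. Each of the $w$ moves from $p-1$ to $0$ contributes a sign $(-1)^{k-1}$, and there are no walks for $k=0$ or $k=p$. This gives the left side of the lemma.

For $m\ge0>m'$, put $A_{m,m'}=\sum_{e<0}G_{m,e}(G^{-1})_{e,m'}$. Expanding $\frac{G(s)-G(s')}{s-s'}G(s')^{-1}$ in powers of $s$ and $s'$ (as in \cite{BY}), and then setting $s'=qs$, gives
\[
\big(G(s)G(qs)^{-1}\big)_{ij}=\delta_{ij}+(1-q)\sum_{a,l\ge0}A_{i+pa,\,j-p(l+1)}\,q^ls^{a+l+1}.
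\]
So the right side of \eqref{eqn:det} is a sum over subsets $I\subseteq\{0,\dots,p-1\}$ and pairs $(a_j,l_j)$ for $j\in I$, with terms
\[
\prod_{j\notin I}(1+u/z_j)\prod_{j\in I}\frac{u(1-q)q^{l_j}s^{a_j+l_j+1}}{z_j}\cdot\det\big(A_{i+pa_i,\,j-p(l_j+1)}\big)_{i,j\in I}.
\]
Let $\lambda$ be obtained from $\emptyset$ by moving the bead at $j-p(l_j+1)$ to $j+pa_j$ for each $j\in I$. Then $\lambda^j$ is a hook of size $a_j+l_j+1$ with $l_j+1$ rows for $j\in I$, and is empty otherwise. By column operations, the last determinant is the minor $\wt M(S^\lambda)$ times the sign of the permutation that sorts the beads. Moving one bead past $l_j$ beads on its own runner differs from sliding all of them by a cycle of length $l_j+1$. So this sign is $\varepsilon(\lambda)\prod_j(-1)^{l_j}$, and we get the right side of the lemma.
\end{proof}

\subsection{Arbitrary cores}

The next identity is a signed form of a theorem of Bessenrodt, Gramain and Olsson on hook lengths \cite{BGO}.

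\begin{lemma}\label{lem:hookproduct}
If $\nu$ has core $\kappa$, then $\ t^{-n(\nu)}H_\nu(t)=\varepsilon(\nu)\varepsilon(\nu^\circ)\,t^{-n(\kappa)}H_\kappa(t)\,\xi_\kappa(\Delta_{\nu^\circ})$.
\end{lemma}

\begin{proof}
The left side is $\xi_\emptyset(\Delta_\nu)$. If a partition $\lambda$ has $v$ boxes of content $c$, then $c$ occurs in $v(v+|c|)$ of its hooks. It follows that
\[
\xi_\kappa(\Delta_\lambda)=\prod_{\square\in\lambda}t^{(c+1)(b_c-b_{c-1})/2}\prod_{\text{hooks }m'<m}\langle b_m-b_{m'}\rangle,\qquad\text{where }c=c(\square),\quad\langle x\rangle=t^{-x/2}-t^{x/2}.
\]
Slide a bead of $\lambda$ from $m-p$ to $m$, passing $l$ beads, and put $y=b_m$. We claim that this expression is multiplied by
\[
(-1)^l\;t^{\,(py+p-\binom p2)/2}\ \prod_{j=0}^{p-1}\langle y-a_j\rangle\ \prod_x\frac{\langle y-p-x\rangle}{\langle y-x\rangle}.
\]
Here $a_j$ is a sufficiently negative position on runner $j$. The last product is over the values $x=b_{m'}$, for the other beads $m'$ of $\lambda$, that are at least the $a_j$ of their runner. Indeed, the power of $t$ comes from summation by parts, using $\sum_j(b_j-j)=0$. For the other factors, discard the positions below a cutoff, and write the product over hooks as the product over pairs (bead, lower position) divided by the product over pairs of beads. Lowering one $a_j$ by $p$ does not change the result.

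Apart from its sign, this factor depends only on $y$ and on the image of $\cB(\lambda)$ under $m\mapsto b_m$. So it is the same for $(\nu^\circ,\xi_\kappa)$ as for $(\nu,\xi_\emptyset)$. The lemma follows by induction on the weight.
\end{proof}

For $1\le k\le p-1$, let $\tau_k$ be the irreducible representation in the block $(\kappa,w)$ for which $L(\tau_k^\circ)$ is a shift of $L^k$. These are distinct, since the modules $L^k$ involve different words.

\begin{theorem}\label{thm:formula}
For every block $(\kappa,w)$ with $w\ge1$, there are integers $a_k$ such that
\[
\sum_{k=1}^{p-1}(-1)^{(k-1)w}u^k\,t^{a_k}\ch L(\tau_k)=H_\kappa(t)\sum_\nu\varepsilon(\nu)\prod_{j=0}^{p-1}C_{\nu^j}(ut^{-b_j},t^p)\ \ch M(S^\nu),
\]
where $\nu$ runs over the block. Furthermore,
\[
\dim L(\tau_k)=(-1)^{(k-1)w}\frac{n!}{(pw)!}\sum_I\Big(\sum_{\eta\in I}\eta\Big)^{pw},
\]
where $I$ runs over the $k$-element sets of complex $p$th roots of unity.
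\end{theorem}

\begin{proof}
In Lemma~\ref{lem:det}, substitute $\wt M(S^\lambda)=\Delta_\lambda^{-1}\sum_\tau d_{\lambda,\tau^\circ}\wt L(\tau^\circ)$, which follows from Lemma~\ref{lem:verma}. Comparing the coefficients of $\wt L(\tau^\circ)$ gives an identity of rational functions for each $\tau$. We can apply $\xi_\kappa$ to it, since the $b_m$ are distinct and so $\xi_\kappa(\Delta_\lambda)\ne0$. Multiply the result by $t^{-m_\tau}\ch L(\tau)$ and sum over $\tau$. By Theorem~\ref{thm:main}, the right side becomes
\[
\sum_\nu\varepsilon(\nu^\circ)\prod_jC_{\nu^j}(ut^{b_0-b_j},t^p)\ \frac{\ch\cP_\nu}{\xi_\kappa(\Delta_{\nu^\circ})}.
\]
Now use \eqref{eqn:Pnu} and Lemma~\ref{lem:hookproduct}, and rescale $u$.

The number of closed walks is $(-1)^{(k-1)w}$ times the trace of $F^{pw}$, where $F$ is the cyclic shift matrix of size $p$, acting as a derivation on the $k$th exterior power. The eigenvalues of $F$ are the sums $\sum_{\eta\in I}\eta$. So the dimension formula follows from Theorem~\ref{thm:morita}.
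\end{proof}

To get the Hilbert series, replace $\ch M(S^\nu)$ by $\dim S^\nu/(1-t)^n$. The integer $a_k$ and the character of $\tau_k$ are given by the lowest term in the coefficient of $u^k$. For $k=1$, this term is the Specht module obtained by adding $pw$ boxes to the first row of $\kappa$. So the trivial lowest weight is the case in which $k=1$ and $\kappa$ has at most one row.

\subsection{Blocks of weight $1$}

A block of weight $1$ has $p-1$ irreducible representations. So Proposition~\ref{prop:weight0} and Theorem~\ref{thm:formula} give the following.

\begin{corollary}
If $w=1$, then Theorem~\ref{thm:formula} gives the graded character of every $L(\tau)$ in the block, and $\dim L(\tau_k)$ is $n!/(p-1)!$ times the number of permutations of $p-1$ letters with $k-1$ descents. In particular, all of the characters $\ch L(\tau)$ are determined when $n<2p$.
\end{corollary}

\begin{proof}
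Only the dimension needs an explanation. The closed walks of $k$ particles are the orderings of $\bZ/p$ whose inverses have $k$ cyclic descents. Their number is $p$ times the stated Eulerian number.
\end{proof}

\begin{example}
Let $w=1$, and let $\lambda_j$ be the partition with empty core whose quotient is one box on runner $j$. We have $\Delta_{\lambda_j}=\varepsilon(\lambda_j)(1-q)\prod_{i\ne j}(1-z_j/z_i)$. Setting $u=-z_j$ in Lemma~\ref{lem:det} gives
\[
\wt\cP_{\lambda_j}=\sum_{k=1}^{p-1}z_j^k\,\wt L^k .
\]
So, up to multiplying its columns by monomials, $d$ is the Vandermonde matrix $(z_j^k)$.
\end{example}

\begin{example}
Take $p=5$, $n=6$ and $\kappa=(1)$. The $b_j$, in decreasing order, are $5,3,2,1,-1$. The corresponding partitions are $(6)$, $(4,2)$, $(3,2,1)$, $(2,2,1,1)$, $(1^6)$. They have alternating signs and dimensions $1,9,16,9,1$. Theorem~\ref{thm:formula} gives
\[
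\dim_tL(\tau_1)=[5](1+4t+t^2),\qquad\dim_tL(\tau_2)=[5](8+15t+20t^2+15t^3+8t^4).
\]
The first of these agrees with \cite{CK}. The second belongs to the $8$-dimensional lowest weight $D^{(4,2)}$, and its value at $t=1$ is $330=\frac{6!}{4!}\cdot11$.
\end{example}

\end{document}
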